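# Local weak convergence for PageRank: a proof by raising the damping factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garavaglia, van der Hofstad and Litvak proved that local weak convergence of directed random graphs implies convergence of their PageRank distributions. We give a shorter proof that uses no finite-depth approximations of PageRank. The observation behind it is that PageRank is continuous on the closed set where PageRank with a larger damping factor is at most $K$. By Markov's inequality, this set misses at most a fraction $1/K$ of the vertices. The portmanteau inequality then gives convergence in distribution, in probability and almost surely, all at once.

## 1. The theorem

We use the setting of [7]. Numbered statements of [7] refer to its arXiv version of March 2018.

**PageRank.** Let $G$ be a directed multigraph on $n$ vertices, with $e_{uv}$ edges from $u$ to $v$ and out-degrees $d_u$. Put $Q_{uv}=e_{uv}/d_u$, with $Q_{uv}=0$ if $d_u=0$. The graph-normalized PageRank with damping factor $c\in(0,1)$ is the row vector $R$ that solves

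$$R=cRQ+(1-c)\mathbf 1. \tag{1}$$

**Local convergence.** A *rooted marked graph* is a directed multigraph with finite in- and out-degrees, a root $\varnothing$, and integer marks $m(v)\ge d_v$. Its *$k$-ball* is the finite rooted marked subgraph induced by the vertices from which $\varnothing$ can be reached in at most $k$ steps. Two such graphs are at distance $1/(1+\kappa)$, where $\kappa$ is the least $k\ge1$ for which their $k$-balls are not isomorphic ($\kappa=\infty$ if there is none). Identifying graphs at distance zero gives a metric space $\mathcal X$.

Let $G_n$ be a random directed multigraph on $n$ vertices, marked by its out-degrees, and put

$$\mu_n=\frac1n\sum_v\delta_{(G_n,v)}.$$

Let $\mu$ be a probability measure on $\mathcal X$, and write $\mu(f)=\int f\,d\mu$. We say that $G_n\to\mu$ *locally in distribution* if $\mathbb E\mu_n(f)\to\mu(f)$ for every bounded continuous $f$. We say that $G_n\to\mu$ *locally in probability* (or *almost surely*) if $\mu_n(f)\to\mu(f)$ in probability (or almost surely) for every such $f$.

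**The limit.** For $x\in\mathcal X$ and $t\in(0,1)$, define

$$a_k(x)=\sum_{v_k\to\cdots\to v_1\to\varnothing}\frac1{m(v_1)\cdots m(v_k)},\qquad \rho_t(x)=(1-t)\sum_{k\ge0}t^ka_k(x)\in[0,\infty].$$

The first sum runs over the walks of length $k$ that end at the root, counted with edge multiplicities, and $a_0=1$. Let $X$ have law $\mu$ and put $R_\varnothing=\rho_c(X)$. This is the limit variable of [7].

Let $R(n)$ be the PageRank vector of $G_n$, let $V_n$ be a uniformly chosen vertex, and put

$$T_n(r)=\frac1n\,\#\{v:R_v(n)>r\}.$$

**Theorem** (cf. [7, Theorem 2.1]).

**(a)** *If $G_n\to\mu$ locally in distribution, then $\mathbb ER_\varnothing\le1$ and $R_{V_n}(n)\to R_\varnothing$ in distribution.*

**(b)** *If $G_n\to\mu$ locally in probability (or almost surely), then $\mathbb ER_\varnothing\le1$. Moreover, for every $r>0$, the distance from $T_n(r)$ to the interval*

$$\big[\,\mathbb P(R_\varnothing>r),\ \mathbb P(R_\varnothing\ge r)\,\big]$$

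*tends to zero in probability (or almost surely). In particular, $T_n(r)\to\mathbb P(R_\varnothing>r)$ in that sense whenever $\mathbb P(R_\varnothing=r)=0$.*

There is no assumption on degree moments, on vertices of out-degree zero, or on the form of the limit.

The 2018 statement in [7] asserts $T_n(r)\to\mathbb P(R_\varnothing>r)$ for every $r>0$, including atoms of $R_\varnothing$. At atoms that assertion is false. Section 4 gives a counterexample, which also shows that the interval in (b) cannot be shortened in general.

## 2. Previous proofs, and what is new

Convergence of PageRank was first proved for particular models, including the directed configuration model [4] and inhomogeneous random digraphs [9]. The general theorem is due to Garavaglia, van der Hofstad and Litvak [7]. Their proof introduces the PageRank $R^{(N)}$ truncated to walks of length at most $N$, and has four parts:

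1. an estimate of the mean of $R-R^{(N)}$, uniform in the graph (Lemma 4.1);
2. convergence of $R^{(N)}$ as $n\to\infty$ for fixed $N$ (Section 4.2);
3. convergence as $N\to\infty$ on the limit graph (Proposition 4.3);
4. an interchange of the two limits by a three-term estimate, carried out once for (a) and again for (b) (Section 4.4).

To be complete, the fourth part also needs a shift of the threshold $r$, because a small mean error does not make tail probabilities at a fixed $r$ close.

This truncation argument is the simplest earlier proof that I know. Banerjee and Olvera-Cravioto [2, Section 4] supply steps missing from [7] when they treat preferential attachment, and they add joint convergence with the in-degree. The result is surveyed in [1]. Recent work still describes it through truncation [8, Section 2.1] or approximation on finite neighbourhoods [5].

**What is new** is a proof that compares two damping factors instead. The four parts above are replaced by one deterministic continuity statement (Step 1 below) and one inequality, (4). In particular:

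- The only estimate needed on finite graphs is that PageRank has average at most one.
- There are no approximating random variables, so there is no mean truncation error, three-term estimate or threshold shift. The auxiliary parameter $K$ enters the final bound only as an additive term $1/K$.
- The same lines prove (a) and both forms of (b).

The ingredients are classical. The walk expansion is standard and is also used in [7]. That a bound at one parameter gives convergence at smaller parameters is the idea of the continuity theorems for generating functions and Laplace transforms [6, Section XIII.1]. Step 2 follows the textbook proof of the continuous mapping theorem [3, Section 2]. None of these results is assumed below.

To see why a second damping factor helps, take the infinite directed path that ends at the root, with all marks equal to 1. Attach $\lceil c^{-k}\rceil$ new in-neighbours, also with mark 1, to the vertex at distance $k-1$. This raises $\rho_c$ by at least $1-c$ however large $k$ is, so $\rho_c$ is not continuous on $\mathcal X$. But for $b>c$ the same change raises $\rho_b$ by at least $(1-b)(b/c)^k$, which tends to infinity. A bound on $\rho_b$ therefore excludes such changes.

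## 3. The proof

### Two standard facts

*PageRank has average at most one.* On a finite graph, $a_k(G,v)=(\mathbf 1Q^k)_v$. The rows of $Q$ sum to at most one, so $(I-tQ)^{-1}=\sum_k t^kQ^k$. Hence $\rho_t(G,\cdot)$ is the unique solution of (1) with damping factor $t$. Summing the coordinates of that equation shows that their total $s$ satisfies $s\le ts+(1-t)n$. Thus

$$R_v(n)=\rho_c(G_n,v),\qquad\text{and}\qquad \mu_n(\rho_t)\le1\quad\text{for all }t\in(0,1). \tag{2}$$

*The portmanteau inequality.* Put $\nu_n=\mathbb E\mu_n$ in case (a), and $\nu_n=\mu_n$ in case (b). Write $Y_n\le y+o(1)$ if $(Y_n-y)^+\to0$. Here convergence is ordinary in case (a), and in probability (or almost sure) in case (b). If this relation holds for each of $y_1,y_2,\dots$ and $y_j\to y$, then it holds for $y$.

For every closed $F\subseteq\mathcal X$,

$$\nu_n(F)\le\mu(F)+o(1). \tag{3}$$

Indeed, the bounded continuous functions $f_j=(1-j\operatorname{dist}(\cdot,F))^+$ decrease to $\mathbf 1_F$. So $\nu_n(F)\le\nu_n(f_j)\le\mu(f_j)+o(1)$, and $\mu(f_j)\to\mu(F)$.

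### Proof of the theorem

Fix $b\in(c,1)$. For a positive integer $K$, let

$$A_K=\{x\in\mathcal X:\rho_b(x)\le K\}.$$

**Step 1. The set $A_K$ is closed, and the restriction of $\rho_c$ to $A_K$ is continuous.**

Each $a_k$ depends only on the $k$-ball, so it is continuous. Thus $\rho_b$ is a supremum of continuous functions, and $A_K$ is closed. On $A_K$, each term of the series for $\rho_b$ is at most $K$, so

$$c^ka_k\le\frac K{1-b}\Big(\frac cb\Big)^k.$$

Hence the series for $\rho_c$ converges uniformly on $A_K$, which proves the claim.

**Step 2. Convergence.**

Let $J\subseteq[0,\infty]$ be closed. By Step 1, the set $F=A_K\cap\{\rho_c\in J\}$ is closed in $\mathcal X$. By (3), Markov's inequality and (2),

$$\nu_n(\rho_c\in J)\ \le\ \nu_n(F)+\nu_n(\rho_b>K)\ \le\ \mu(\rho_c\in J)+\frac1K+o(1). \tag{4}$$

Since $K$ is arbitrary, the term $1/K$ can be dropped. Taking $J=[0,r]$ and $J=[r,\infty]$ gives, for every $r\ge0$,

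$$\mathbb P(R_\varnothing>r)-o(1)\ \le\ \nu_n(\rho_c>r)\ \le\ \mathbb P(R_\varnothing\ge r)+o(1). \tag{5}$$

The middle term is $\mathbb P(R_{V_n}(n)>r)$ in case (a), and $T_n(r)$ in case (b). So (5) is the asserted convergence in both cases.

It remains to bound the mean, which also shows that $R_\varnothing$ is almost surely finite. In case (a), the left half of (5), Fatou's lemma and (2) give

$$\mathbb ER_\varnothing=\int_0^\infty\mathbb P(R_\varnothing>r)\,dr\le\liminf_n\int_0^\infty\nu_n(\rho_c>r)\,dr\le1.$$

This covers (b) too, since its hypothesis implies that of (a) by bounded convergence. ∎

## 4. The statement at atoms is sharp

Choose integers $\ell=\ell_n$ with $1\le\ell\le n-2$. Let $G_n$ consist of

- a directed cycle $1\to2\to\cdots\to\ell\to1$,
- a vertex $0$ with the single edge $0\to1$, and
- a separate directed cycle on the remaining $n-\ell-1$ vertices.

All out-degrees equal one. For each $k$, all but at most $2k+3$ vertices have a directed path of length $k$ as their $k$-ball. So $G_n$ converges locally, in all three senses, to the infinite directed path ending at the root. On that path $a_k=1$ for all $k$, and hence $R_\varnothing=1$.

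Substitution in (1) shows that $R_0=1-c$, that $R_v=1$ on the second cycle, and that

$$R_i=1+\frac{(1-c)c^i}{1-c^\ell}>1\qquad(1\le i\le\ell).$$

Therefore $T_n(1)=\ell_n/n$. By the choice of $\ell_n$, this can converge to any point of

$$[0,1]=\big[\mathbb P(R_\varnothing>1),\ \mathbb P(R_\varnothing\ge1)\big].$$

It can also fail to converge. So no choice of limit variable makes the convergence hold for every $r>0$.

## 5. Further consequences of the same argument

Nothing in this section is needed for the theorem.

**Joint convergence.** In case (a), the pair $\big((G_n,V_n),R_{V_n}(n)\big)$ converges in distribution to $(X,R_\varnothing)$. Indeed, for closed $D\subseteq\mathcal X\times[0,\infty]$, Step 1 shows that $F=\{x\in A_K:(x,\rho_c(x))\in D\}$ is closed. Using this $F$ in (4) gives

$$\limsup_n\mathbb P\big(((G_n,V_n),R_{V_n}(n))\in D\big)\le\mathbb P\big((X,R_\varnothing)\in D\big).$$

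This inequality for all closed $D$ is equivalent to weak convergence [3, Theorem 2.1]. Joint convergence with the in-degree, as in [2], is a special case.

**Other series.** For convergence, the bound on the mean of $\rho_b$ was used only to obtain tightness. This gives the following general form.

**Proposition.** *Let $w_0,w_1,\dots$ be continuous functions from a metric space to $[0,\infty)$. Put $S_t=\sum_kt^kw_k$, and let $0<c<b$. Let $\mu$ be a probability measure, and let $\nu_n$ be possibly random probability measures with $\nu_n(f)\to\mu(f)$ in probability for every bounded continuous $f$. Suppose that*

$$\delta_K:=\sup_n\mathbb E\,\nu_n(S_b>K)\longrightarrow0\qquad(K\to\infty).$$

*Then $\mu(S_c<\infty)=1$, and $\nu_n(S_c>r)\to\mu(S_c>r)$ in probability for every $r\ge0$ with $\mu(S_c=r)=0$.*

*Proof.* Step 1 applies to $A_K=\{S_b\le K\}$. The error $(\nu_n(F)-\mu(F))^+$ in (3) is at most one, so its mean tends to zero. Taking $F=A_K$ gives $\mu(S_c<\infty)\ge\mu(A_K)\ge1-\delta_K$. For closed $J$, the decomposition in (4) gives

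$$\limsup_n\mathbb E\big(\nu_n(S_c\in J)-\mu(S_c\in J)\big)^+\le\delta_K.$$

Let $K\to\infty$, and take $J=[0,r]$ and $J=[r,\infty]$. ∎

*Katz centrality.* If $w_k$ counts the walks of length $k$ that end at the root, then $S_c$ is Katz centrality. So its distribution converges along a locally convergent sequence whenever the Katz centrality of a uniform vertex is tight at some larger parameter. This gives a sufficient condition for the locality of Katz centrality that is expected in [5].

*Generalized PageRank.* Consider the equation

$$R_v=B_v+\sum_uR_uC_uQ_{uv},$$

where $0\le C_u\le c<1$, $B_v\ge0$, and $\beta:=\sup_n\mathbb EB_{V_n}<\infty$. Suppose the graphs converge locally, in distribution or in probability, with $(B_v,C_v)$ as additional real marks. Here two graphs are close if large balls are isomorphic by a map that nearly preserves these marks. The functions

$$w_k=\sum_{v_k\to\cdots\to v_0=\varnothing}B_{v_k}\prod_{j=1}^k\frac{C_{v_j}}{c\,m(v_j)}$$

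are continuous, and $R_v=S_c(G_n,v)$. Since $w_k(G_n,v)\le(BQ^k)_v$, we have $\mathbb E\mu_n(S_b)\le\beta/(1-b)$ for $b\in(c,1)$. So the proposition applies, with $\nu_n=\mathbb E\mu_n$ or $\nu_n=\mu_n$ respectively. The marks need not be discrete, as they are in [7, Theorem 5.1(b)].
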